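# Fragmented and diffuse condensates of distinguishable particles

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a rigorous canonical analysis of condensation in urn models of the Ehrenfest class with quenched disorder. For arbitrary positive weights and an arbitrary disorder law, we determine the limiting occupation distribution and the critical density. The critical fugacity is the point where the disorder-averaged occupation diverges, and it need not be a radius of convergence. We then classify the condensates of the preferential urn model, whose weights are $(n!)^{h-1}$, assuming only that $1/(1-h)$ has finite mean. Exactly three types of limit are possible. The condensate occupies a single site, or splits over infinitely many sites according to a Poisson–Dirichlet law $\mathrm{PD}(\gamma,0)$ with $0<\gamma<1$, or is diffuse and has no macroscopic site. We give necessary and sufficient conditions for the first two types and find the size of the fullest sites in an example of the third.

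## I. Introduction

Zero-range processes and urn models have factorized steady states, which makes them standard models of real-space condensation [1,2]. Above a critical density the background saturates, and the remaining particles collect on a vanishing fraction of the sites.

Ohkubo [3] studied this transition for distinguishable particles (the Ehrenfest class) with quenched disorder. His replica calculation locates the transition at the radius of convergence of the single-site generating function, and he assigns the excess particles to one site. He applied this picture to the preferential urn model [4] and argued that genuine condensation there requires a site with disorder parameter exactly $h=1$. A canonical analysis with disorder was left open.

Rigorous results have since been obtained in related settings. Janson [5] proved equivalence of ensembles for arbitrary weights without disorder. Chleboun and Grosskinsky [6] treated inhomogeneous systems under uniform subexponential bounds on the weights, and noted that the critical fugacity may drop without such bounds. Their assumptions exclude the preferential urn model with $h<1$. Randomly perturbed jump rates were studied in Ref. [7]. For power-law weights with random site fitnesses, Mailler, Mörters and Ueltschi [8] confirmed predictions of Godrèche and Luck [9], and found a condensate on a single site. Condensates split according to the one-parameter Poisson–Dirichlet law $\mathrm{PD}(0,\theta)$ are known for homogeneous weights that depend on the system size [10].

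In this paper we prove a condensation criterion that needs no regularity of the weights or of the disorder. We then classify the condensates of the preferential urn model. No site with $h=1$ is needed, and the excess particles need not sit on one site. For stretched-exponential disorder they fragment according to $\mathrm{PD}(\gamma,0)$, although the weights do not depend on the system size. To our knowledge this phase has not been found before in such models. The mechanism is a reduction to the random energy model [11], in which the connection between such tails and stable laws is known [12]. Here the role of the inverse temperature is played by the chemical potential, which is random and is fixed by particle conservation.

Section II defines the models, and Sec. III proves the general criterion. Section IV treats the preferential urn model and contains the classification, Theorem 3. Section V discusses what remains open.

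## II. Models in the Ehrenfest class

### A. Steady state

There are $L$ sites and $N=N_L$ particles, with $N/L\to\rho\in(0,\infty)$. The sites carry independent, identically distributed parameters $h_1,h_2,\dots$. In one step a uniformly chosen particle is removed. It is then placed on site $i$ with probability proportional to $p(h_i,n_i+1)/p(h_i,n_i)$, where $p>0$ is measurable. The steady state is

$$
\pi_{N}(n_1,\dots,n_L)=\frac{\mathbf 1\{S=N\}}{Z_{L,N}}\prod_{i=1}^L w(h_i,n_i),\qquad w(h,n)=\frac{p(h,n)}{n!},
$$

where $S=\sum_i n_i$. A zero-range process on a ring with departure rates $w(h_i,n-1)/w(h_i,n)$ has the same steady state.

### B. Generating function

Let $H(h,z)=\sum_n w(h,n)z^n$. Let $R(h,z)$ be the mean of the law $\nu_{h,z}(n)=w(h,n)z^n/H(h,z)$, with $R=\infty$ if $H=\infty$. Define

$$
\bar R(z)=\mathbb E R(h,z),\qquad z_c=\sup\{z\ge0:\bar R(z)<\infty\},\qquad \rho_c=\bar R(z_c), \tag{1}
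$$

with $\rho_c=\infty$ if $z_c=\infty$.

We write $\nu^K_{h,z}$ for the law proportional to $w(h,n)z^n$ on $\{0,\dots,K\}$, and $R_K(h,z)$ for its mean. This mean is continuous and increasing in $z$, and it increases to $R$ as $K\to\infty$. Hence $\bar R$ is nondecreasing, left-continuous and unbounded. By dominated convergence it is continuous on $[0,z_c)$. Therefore

$$
z_*=\sup\{z:\bar R(z)\le\rho\}
$$

is finite, satisfies $\bar R(z_*)=\min(\rho,\rho_c)$, and vanishes exactly when $z_c=0$.

## III. Condensation for arbitrary disorder

**Theorem 1.** *For almost every realization of the disorder and every $k\ge0$,*

$$
\frac1L\#\{i:n_i=k\}\longrightarrow P(k)=\mathbb E\,\nu_{h,z_*}(k)
$$

*in $\pi_N$-probability. Consequently*

$$
\lim_{K\to\infty}\lim_{L\to\infty}\frac1L\sum_i n_i\mathbf 1\{n_i>K\}=\max(\rho-\rho_c,0).
$$

*Thus condensation occurs if and only if $\rho>\rho_c$.*

This extends Janson's theorem [5] to random positive weights. The second statement follows from the first because $\sum_k kP(k)=\min(\rho,\rho_c)$.

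*Proof for $z_c>0$.* Put $\nu=\bigotimes_i\nu_{h_i,z_*}$, so that $\pi_N=\nu(\,\cdot\mid S=N)$. By Hoeffding's inequality, the fraction of sites with $n_i=k$ is exponentially concentrated under $\nu$. Its mean tends to $P(k)$ almost surely. It therefore suffices to prove that, almost surely,

$$
\nu(S=N)=e^{-o(L)}. \tag{2}
$$

Fix $z>z_*$ and take $K$ so large that $\mathbb E R_K(h,z)>\rho$. We truncate at the site-dependent level $K_h=K+\lceil2R(h,z_*)\rceil$, which has finite mean. By continuity there is $t\in[z_*,z]$ with $\mathbb E R_{K_h}(h,t)=\rho$. Set $\tilde\nu_h=\nu^{K_h}_{h,t}$ and $\tilde\nu=\bigotimes_i\tilde\nu_{h_i}$. Comparing weights gives

$$
\nu(S=N)\ge\tilde\nu(S=N)\,(z_*/z)^N\prod_i q_K(h_i),\qquad q_K(h)=\nu_{h,z_*}(n\le K_h). \tag{3}
$$

Markov's inequality gives $q_K\ge1/2$, so $\mathbb E\ln q_K\to0$ as $K\to\infty$.

To bound $\tilde\nu(S=N)$, choose $M$ and $b>0$ such that

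$$
B=\{h:K_h=M,\ \tilde\nu_h(n)\ge b\text{ for all }n\le M\}
$$

has positive probability. Let $I=\{i\le\varepsilon L:h_i\in B\}$. When $n_i$ is drawn from $\tilde\nu_{h_i}$, the pairs $(h_i,n_i)$ are independent and identically distributed, with $\mathbb E n_i=\rho$. The strong law gives

$$
\frac1{|I|}\Big(N-\sum_{i\notin I}n_i\Big)\to\mathbb E[n_1\mid h_1\in B]\in(0,M).
$$

So, for almost every disorder, the deficit $N-\sum_{i\notin I}n_i$ lies in $[0,M|I|]$ with $\tilde\nu$-probability tending to one. The sites in $I$ supply any such deficit exactly with probability at least $b^{\varepsilon L}$. As $\varepsilon$ is arbitrary, $\tilde\nu(S=N)=e^{-o(L)}$. Letting $K\to\infty$ and then $z\downarrow z_*$ in Eq. (3) proves Eq. (2).

*Proof for $z_c=0$.* We must show that all but $o(L)$ sites are empty. Call $h$ *$(k,M)$-tame* if $w(h,n)\le Mw(h,n')$ for all $n,n'\le k$. Fix $k$, $M$ and $\delta>0$. Call a configuration *bad* if at least $\delta L$ sites are $(k,M)$-tame and have $1\le n_i\le k$.

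Fix $z\in(0,1)$, and let $\hat n_K(h)$ be the smallest maximizer of $w(h,n)z^n$ over $n\le K$. Then $\nu^K_{h,z/2}(\hat n_K+j)\le2^{-j}$, so $R_K(h,z/2)\le \hat n_K+2$. Since $\bar R(z/2)=\infty$, we can choose $K$ and then $M'$ so that

$$
n^*(h)=\hat n_K(h)\,\mathbf 1\{h\text{ is }(K,M')\text{-tame}\}
$$

has mean greater than $\rho$. Almost surely, $\sum_i n^*(h_i)\ge N$ for large $L$.

Given a bad configuration, empty the sites that make it bad. This removes $D\ge\delta L$ particles and multiplies the weight by at least $M^{-L}$. Now take the sites that lie below their levels $n^*(h_i)$ and raise them to these levels, one at a time, until the $D$ particles have been returned. There is enough room because $\sum_i n^*(h_i)\ge N$.

A completed raise by $j$ particles multiplies the weight by at least $z^{-j}$. The last raise uses at most $K$ particles and multiplies the weight by at least $1/M'$. Hence the bad configuration has probability at most $M^LM'z^{\delta L-K}$. There are at most $2^{N+L}$ configurations, so for small $z$ the bad ones have exponentially small total probability.

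Outside this event, the fraction of occupied sites is at most

$$
\delta+\rho/k+\mathbb P(h\text{ is not }(k,M)\text{-tame})+o(1).
$$

Let $M\to\infty$, $k\to\infty$ and $\delta\to0$. ∎

## IV. The disordered preferential urn model

### A. Definition and single-site estimates

The preferential urn model has $p(h,n)=(n!)^h$. If $\mathbb P(h>1)>0$, then $z_c=\rho_c=0$. If $h\le1$ and $\mathbb P(h=1)>0$, then $\rho_c=\infty$. From now on we assume $0\le h<1$, and we put

$$
Y=\frac1{1-h}\ge1,\qquad z=e^\mu .
$$

The parameters are not rescaled to produce a site with $h=1$, as was done in the simulations of Ref. [3].

A site with $Y=y$ has the Conway–Maxwell–Poisson law, proportional to $e^{\mu n}(n!)^{-1/y}$. This law is log-concave. Let $m=m(y,\mu)$ and $\sigma^2$ be its mean and variance.

**Lemma 1.** *For all $y\ge1$ and $\mu\in\mathbb R$,*

$$
e^{\mu y}\le m\le e^{\mu y}+y-1,\qquad \sigma^2\le2y(2m+1). \tag{4}
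$$

*Moreover, $m\le e^\mu/(1-e^\mu)$ for $\mu<0$, and $m(y,0)$ lies between two constant multiples of $y/\ln(1+y)$.*

*Proof.* Let $X$ have this law. Shifting the summation index gives the standard identity

$$
E[X^{1/y}g(X)]=e^\mu E g(X+1).
$$

With $g=1$, Jensen's inequality gives $m\ge e^{\mu y}$.

Next take $g(x)=x^{q-1/y}$ with $q=1$ or $2$, and put $B=E(X+1)^q$. Jensen's inequality gives $EX^q\le e^\mu B^{1-1/(qy)}$. Together with Bernoulli's inequality, this yields

$$
e^{q\mu y}\ge B\,(EX^q/B)^{qy}\ge B-qy\,(B-EX^q). \tag{5}
$$

For $q=1$ this is the upper bound on $m$. For $q=2$ it gives $B\le m^2+2y(2m+1)$, which bounds $\sigma^2=B-(m+1)^2$. The case $q=1$ also gives $m\le e^\mu(m+1)$, which settles $\mu<0$.

Now let $\mu=0$, so that $m\ge1$. The first inequality in Eq. (5) gives $m\ln(1+m)\le y$. The largest atom of $X$ is $p_0=P(X=0)$, which forces $m+\tfrac12\ge1/(2p_0)$. By Hölder's inequality,

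$$
1=(EX^{1/y})^y\le m(1-p_0)^{y-1}.
$$

Hence $y\le1+(2m+1)\ln m$. So $y$ is comparable to $m\ln(1+m)$, as claimed. ∎

### B. Critical density

Inserting Lemma 1 into Eq. (1) gives the following criterion.

**Theorem 2.** *Let $a=\sup\{\mu\ge0:\mathbb Ee^{\mu Y}<\infty\}$. Then $z_c=e^a$. The critical density is finite if and only if one of the following holds:*

- *$a=0$ and $\mathbb E[Y/\ln(1+Y)]<\infty$;*
- *$0<a<\infty$ and $\mathbb Ee^{aY}<\infty$.*

*In both cases $\rho_c=\mathbb E\,m(Y,a)$.*

Every $H(h,\cdot)$ with $h<1$ is entire, while $H(1,\cdot)$ has radius of convergence $1$. The critical fugacity can nevertheless take any value in $[1,\infty]$. It is therefore not determined by either radius.

### C. Occupation of the fullest sites

For the rest of Sec. IV we assume

$$
\mathbb EY<\infty,\qquad \Delta=\rho-\rho_c>0. \tag{6}
$$

The first condition is automatic if $z_c>1$. If $z_c=1$, it is stronger than $\rho_c<\infty$ by one logarithm.

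A subscript $(j)$ denotes the $j$th largest value among the $L$ sites. Convergence in law ($\Rightarrow$) and the symbols $O_P$, $o_P$ refer to the joint law of the disorder and the configuration. Define the random chemical potential $\mu_L$ by

$$
\sum_{i\le L} m(Y_i,\mu_L)=N.
$$

Since $\rho>\mathbb E\,m(Y,0)$, almost surely $\mu_L>0$ for large $L$.

We use Efron's theorem [13]: for independent log-concave integer variables, the conditional expectation of a bounded increasing function given $S=N$ is nondecreasing in $N$. Cator and Ferrari [14] also use this theorem to compare ensembles, in the absence of condensation.

**Lemma 2.** *For every realization of the disorder and $0<t<N$,*

$$
\pi_N\Big(\max_i|n_i-m(Y_i,\mu_L)|>2t\Big)\le\frac{8Y_{(1)}(4N+L)}{t^2}.
$$

*Proof.* Put $\varepsilon=2Y_{(1)}(4N+L)/t^2$. We may assume $\varepsilon\le1/4$. Let $\nu^+$ be the product measure whose chemical potential is tuned so that $S$ has mean $N+t$. Each site mean then exceeds $m(Y_i,\mu_L)$ by at most $t$. By Eq. (4), the variances sum to at most $\varepsilon t^2$.

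Consider the increasing event

$$
\mathcal A=\{n_i>m(Y_i,\mu_L)+2t\text{ for some }i\}.
$$

Chebyshev's inequality gives $\nu^+(\mathcal A)\le\varepsilon$ and $\nu^+(S\ge N)\ge1-\varepsilon$. Efron's theorem gives $\pi_N(\mathcal A)\,\nu^+(S\ge N)\le\nu^+(\mathcal A)$. Hence $\pi_N(\mathcal A)\le2\varepsilon$. Downward deviations are treated in the same way, with total mean $N-t$. ∎

Since $\mathbb EY<\infty$, we have $Y_{(1)}=o(L)$ almost surely. Lemma 2 and Eq. (4) now show that the quantities $a_j=e^{\mu_LY_{(j)}}$ satisfy

$$
\sum_j a_j\le N,\qquad \max_j|n_{(j)}-a_j|=O_P\big(\sqrt{LY_{(1)}}\big)=o_P(L). \tag{7}
$$

To order $L$, the occupations are thus Boltzmann weights of a random energy model, and they are determined by the disorder alone.

### D. Three types of condensate

Let $U(s)=\inf\{y\ge1:\mathbb P(Y>y)\le e^{-s}\}$ for $s>0$. For $\gamma\in[0,\infty]$, consider the condition

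$$
\lim_{s\to\infty}s\ln\frac{U(s+t)}{U(s)}=\frac t\gamma\quad\text{for every }t>0, \tag{C$_\gamma$}
$$

where $t/0=\infty$ and $t/\infty=0$. For a smooth tail $\mathbb P(Y>y)=e^{-\Lambda(y)}$ with $\Lambda'>0$, it holds whenever $y\Lambda'(y)/\Lambda(y)\to\gamma$.

Let $\Gamma_1<\Gamma_2<\cdots$ be the points of a unit-rate Poisson process on $(0,\infty)$. Write $x_j=n_{(j)}/(\Delta L)$ for the share of the excess held by the $j$th fullest site.

**Theorem 3.** *Assume Eq. (6).*

*(a) Single site. If $(\mathrm C_0)$ holds, then $(x_1,x_2)\to(1,0)$ in probability.*

*(b) Fragmented. If $(\mathrm C_\gamma)$ holds with $0<\gamma<1$, then, in the sense of finite-dimensional distributions,*

$$
(x_j)_{j\ge1}\Rightarrow\Bigg(\frac{\Gamma_j^{-1/\gamma}}{\sum_k\Gamma_k^{-1/\gamma}}\Bigg)_{j\ge1}.
$$

*The limit is the Poisson–Dirichlet law $\mathrm{PD}(\gamma,0)$ [15].*

*(c) Diffuse. If $(\mathrm C_\gamma)$ holds with $\gamma\ge1$, then $x_1\to0$ in probability.*

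*(d) Conversely, suppose that $(x_1,x_2)$ converges in law. Then either $x_1\to0$ in probability, or $(\mathrm C_\gamma)$ holds for some $\gamma\in[0,1)$.*

In particular, the conditions in (a) and (b) are necessary as well as sufficient. Table I applies Theorems 2 and 3 to two families. The first is the density $(1+\alpha)(1-h)^\alpha$ used in Ref. [3]. In the last three rows $\bar R(1)$ is finite, but no transition occurs at that density.

**Table I.** Condensates for tails given on $y\ge1$, with $c>0$ and $\kappa\ge0$.

| $\mathbb P(Y>y)$ | Parameters | $z_c$ | Condensate |
|---|---|---|---|
| $y^{-1-\alpha}$ | $-1<\alpha\le0$ | $1$ | none |
| | $\alpha>0$ | $1$ | single site |
| $y^{-\kappa}e^{-c(y^\gamma-1)}$ | $0<\gamma<1$ | $1$ | $\mathrm{PD}(\gamma,0)$ |
| | $\gamma=1,\ \kappa>1$ | $e^c$ | diffuse |
| | $\gamma=1,\ \kappa\le1$ | $e^c$ | none |
| | $\gamma>1$ | $\infty$ | none |

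For the proofs, write $Y_i=U(\xi_i)$ with independent standard exponential variables $\xi_i$. Then $\xi_{(j)}-\ln L\Rightarrow-\ln\Gamma_j$ jointly in $j$. The expression in $(\mathrm C_\gamma)$ is monotone in $t$, so that condition implies, jointly in $j\ge2$,

$$
\ln L\,\ln\frac{Y_{(1)}}{Y_{(j)}}\Rightarrow\frac1\gamma\ln\frac{\Gamma_j}{\Gamma_1}. \tag{8}
$$

We also have the exact relation $\ln(a_1/a_j)=(1-Y_{(j)}/Y_{(1)})\ln a_1$. Whenever $\ln a_1=\ln L+O_P(1)$, it gives

$$
\frac{a_j}{a_1}=\exp\Big(-\ln L\,\ln\frac{Y_{(1)}}{Y_{(j)}}\Big)+o_P(1). \tag{9}
$$

Indeed, if $\ln(Y_{(1)}/Y_{(j)})\le(\ln L)^{-1/2}$, the two exponents agree up to a factor $1+o_P(1)$. Otherwise both sides are $o_P(1)$.

#### 1. Single-site and fragmented condensates

We prove (a) and (b). The main step is to show that the whole excess is carried by boundedly many sites, up to an arbitrarily small error.

Fix $\theta$ with $1<\theta<1/\gamma$. For some $s_0\ge1$ and all $s\ge s_0$, we have $\ln[U(s+1)/U(s)]\ge\theta/s$. Summing over unit steps downward from $r$ gives

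$$
\frac{U(s)}{U(r)}\le\Big(\frac{s+1}{r}\Big)^\theta\qquad(s_0\le s\le r). \tag{10}
$$

Thus $U(r)/r\to\infty$. By Theorem 2, $z_c=1$ and $\rho_c=\mathbb E\,m(Y,0)$. With $d(y,\mu)=m(y,\mu)-m(y,0)$, the law of large numbers gives

$$
\frac1L\sum_i d(Y_i,\mu_L)\to\Delta. \tag{11}
$$

Fix $A>0$, and set $r=\ln L-A$ and $\bar\mu=\ln N/U(r)$. Then $\bar\mu\to0$. The event $\{\xi_{(1)}\ge r\}$ has limiting probability $1-\exp(-e^A)$. On this event $\mu_L\le\bar\mu$, because $a_1\le N$.

For $B\ge1$, consider

$$
\mathbb E\,\frac1L\sum_{i:\,\xi_i\le r-B}d(Y_i,\bar\mu)=\int_0^{r-B}d(U(s),\bar\mu)\,e^{-s}\,ds. \tag{12}
$$

For fixed $s_1\ge s_0$, the integral over $[0,s_1]$ tends to zero. For $s_1\le s\le r-B$, put $x=(s+1)/r\in(0,1]$. Concavity gives $x-x^\theta\ge c_\theta\min(x,1-x)$, where $c_\theta=1-2^{1-\theta}$. By Eq. (10),

$$
\bar\mu U(s)-s\le x^\theta\ln N-xr+1\le C_A-c_\theta\min(s+1,\,r-s-1),
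$$

where $C_A$ does not depend on $L$, $B$ or $s_1$. By Eq. (4), the upper limit of Eq. (12) is therefore at most

$$
C_A'\big(e^{-c_\theta s_1}+e^{-c_\theta B}\big)+\int_{s_1}^\infty U(s)e^{-s}\,ds.
$$

Letting $s_1\to\infty$ and using $\mathbb EY<\infty$ leaves $C_A'e^{-c_\theta B}$.

The number of sites with $\xi_i>r-B$ has mean $e^{A+B}$. Choosing first $A$, then $B$, and then $J$ large, we see that the sites of rank greater than $J$ contribute arbitrarily little to Eq. (11). For $j\le J$, Eq. (4) gives $d(Y_{(j)},\mu_L)=a_j+O(Y_{(1)})$. Hence, for every $\varepsilon>0$,

$$
\lim_{J\to\infty}\limsup_{L\to\infty}\mathbb P\Big(\Big|\frac1L\sum_{j\le J}a_j-\Delta\Big|>\varepsilon\Big)=0. \tag{13}
$$

In particular $\ln a_1=\ln L+O_P(1)$. Equations (8) and (9) give $a_j/a_1\Rightarrow(\Gamma_1/\Gamma_j)^{1/\gamma}$ jointly, where the limit is zero for $j\ge2$ if $\gamma=0$. The limits are almost surely summable because $\gamma<1$. Equation (13) fixes the normalization, and Eq. (7) transfers the result to the $n_{(j)}$. This proves (a) and (b). ∎

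#### 2. Diffuse condensates

We prove (c). Since $a_1\le N$,

$$
\frac N{a_1}\ge\sum_{j\le J}\frac{a_j}{a_1}\ge\sum_{j\le J}\exp\Big(-\ln N\,\ln\frac{Y_{(1)}}{Y_{(j)}}\Big)\Rightarrow\sum_{j\le J}\Big(\frac{\Gamma_1}{\Gamma_j}\Big)^{1/\gamma}.
$$

For $\gamma\ge1$ the last sum diverges almost surely as $J\to\infty$. Thus $a_1=o_P(L)$, and Eq. (7) proves (c). ∎

By Theorem 1 the excess density $\Delta$ is still present, so this phase resembles type III Bose condensation [16]. For the example in Table I we can say more.

**Theorem 4.** *Let $\mathbb P(Y>y)=y^{-\kappa}e^{-c(y-1)}$ with $c>0$ and $\kappa>1$, and let $\rho>\rho_c$. Then, jointly in $j$,*

$$
\frac{\ln L}{L\ln\ln L}\;n_{(j)}\Rightarrow\frac{(\kappa-1)\Delta}{\Gamma_j}.
$$

*Proof.* Let $\ell=U(\ln L)$. Then $e^{c\ell}=e^cL\ell^{-\kappa}$ and $c\ell\sim\ln L$. Since $U'\to1/c$, we have $Y_{(j)}-\ell\Rightarrow-c^{-1}\ln\Gamma_j$. For $x>0$, define $\delta=\delta_L(x)$ by

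$$
e^{\delta\ell}=\frac{x(\kappa-1)}{ce^c}\,\ell^{\kappa-1}\ln\ell,
$$

so that $\delta\sim(\kappa-1)\ell^{-1}\ln\ell$. We claim that

$$
\frac1L\sum_i\big[m(Y_i,c+\delta)-m(Y_i,c)\big]\to x\quad\text{in probability}. \tag{14}
$$

Use Eq. (4), and divide the sites into four ranges.

- The sites with $Y_i\le1/\delta$ contribute a vanishing mean, by dominated convergence with a bound of the form $Ce^{cY}$.
- The sites with $1/\delta<Y_i\le\ell/2$ contribute a mean of order at most $e^{\delta\ell/2}\delta^{\kappa-1}$, which tends to zero.
- For $\ell/2<Y_i\le\ell+A$, the summand is $(1+o(1))e^{(c+\delta)Y_i}$ uniformly. The mean contribution is asymptotic to
$$
ce^c\int_{\ell/2}^{\ell+A}e^{\delta y}y^{-\kappa}\,dy\sim ce^c\,e^{\delta\ell}\ell^{-\kappa}/\delta\to x .
$$
Each summand is $O(L\delta)$, so the variance of this contribution is $O(\delta)$.
- The limiting probability that some $Y_i$ exceeds $\ell+A$ tends to zero as $A\to\infty$.

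This proves Eq. (14). Since $L^{-1}\sum_i m(Y_i,c)\to\rho_c$, monotonicity places $\mu_L-c$ between $\delta_L(\Delta-\varepsilon)$ and $\delta_L(\Delta+\varepsilon)$ with probability tending to one. Hence

$$
e^{\mu_L\ell}=(\Delta+o_P(1))(\kappa-1)\frac{L\ln\ell}{c\ell},\qquad e^{\mu_L(Y_{(j)}-\ell)}\Rightarrow\frac1{\Gamma_j}.
$$

The product of these two factors is $a_j$. The error in Eq. (7) is $O_P(\sqrt{L\ln L})$, which is negligible. ∎

#### 3. Absence of other limits

We prove (d). The first step excludes mixtures of a diffuse and a macroscopic condensate.

**Lemma 3.** *If $n_{(1)}/L\Rightarrow V$, then $q=\mathbb P(V=0)$ equals $0$ or $1$.*

*Proof.* By Lemma 2, $M_L=\max_{i\le L}m(Y_i,\mu_L)$ also satisfies $M_L/L\Rightarrow V$. We compare the system sizes $L$ and $2L$.

Fix $0<\delta<\rho$ and $0<\eta<\delta/4$. For large $L$ there is a deterministic $\mu^*$ with

$$
\mathbb E\min\{m(Y,\mu^*),\eta L\}=\rho-\delta/2.
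$$

For $L'\in\{L,2L\}$, define the nondecreasing function

$$
T_{L'}(\mu)=\frac1{L'}\sum_{i\le L'}\min\{m(Y_i,\mu),\eta L\}.
$$

The variance of $T_{L'}(\mu^*)$ is at most $\eta\rho$. So $T_{L'}(\mu^*)$ is within $\delta/8$ of $\rho-\delta/2$, except on an event of probability at most $\varepsilon=64\eta\rho/\delta^2$. Put $p=\mathbb P(m(Y,\mu^*)<\eta L)$.

If $M_L>\delta L$, then $T_L(\mu_L)\le N/L-\delta+\eta<\rho-5\delta/8$ for large $L$. Outside the exceptional event this forces $\mu_L<\mu^*$, so $m(Y_i,\mu^*)\ge\eta L$ for some $i\le L$. Hence

$$
p^L\le\mathbb P(M_L\le\delta L)+\varepsilon.
$$

If $M_{2L}<\eta L$, then $T_{2L}(\mu_{2L})=N_{2L}/(2L)>\rho-3\delta/8$ for large $L$. Outside the exceptional event this forces $\mu_{2L}>\mu^*$, so $m(Y_i,\mu^*)<\eta L$ for all $i\le2L$. Hence

$$
\mathbb P(M_{2L}<\eta L)\le p^{2L}+\varepsilon.
$$

Combining the two bounds and letting $L\to\infty$ gives

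$$
q\le\big(\mathbb P(V\le\delta)+\varepsilon\big)^2+\varepsilon.
$$

Let $\eta\to0$ and then $\delta\to0$. We obtain $q\le q^2$. ∎

Suppose now that $(x_1,x_2)$ converges in law and that $x_1$ does not tend to zero. By Lemma 3 the limit of $x_1$ is almost surely positive. By Eq. (7), $\ln a_1=\ln L+O_P(1)$ and $a_2/a_1$ converges in law.

Define the nondecreasing function

$$
\Psi(s)=\int_{[1,s)}r\,d\ln U(r),
$$

with $\Psi(s)=0$ for $s\le1$. For $1\le s\le s'$,

$$
s\ln\frac{U(s')}{U(s)}\le\Psi(s')-\Psi(s)\le s'\ln\frac{U(s')}{U(s)}. \tag{15}
$$

Equations (9) and (15) show that $D_L=\Psi(\xi_{(1)})-\Psi(\xi_{(2)})$ converges in law to some variable $D$ with values in $[0,\infty]$.

It remains to recover $\Psi$ from this spacing. We adapt the Tauberian method used for quotients of order statistics by Smid and Stam [17]; see also Ref. [18]. Wiener's theorem [19] states the following. Let $f$ be bounded and measurable, and let $k\in L^1(\mathbb R)$ have a Fourier transform without zeros. If $\int k(x)f(s+x)\,dx\to C\int k$ as $s\to\infty$, then the same holds for every integrable kernel.

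Let $v\in(0,\infty)$ be a continuity point of the law of $D$. Put

$$
g_v(s)=\sup\{t\ge0:\Psi(s+t)-\Psi(s)\le v\},\qquad f_v=e^{-g_v}.
$$

The gap $\xi_{(1)}-\xi_{(2)}$ is standard exponential and independent of $\xi_{(2)}$. Therefore $\mathbb P(D_L>v)=\mathbb Ef_v(\xi_{(2)})$.

The density of $\xi_{(2)}-\ln L$ converges in $L^1$ to $k(x)=\exp(-2x-e^{-x})$. The Fourier transform of $k$ is $\Gamma(2+i\omega)$, which has no zeros. We obtain

$$
\int k(x)f_v(s+x)\,dx\to\mathbb P(D>v)
$$

along $s=\ln L$. The left side is uniformly continuous in $s$, so the convergence holds along all real $s\to\infty$. By Wiener's theorem, the average of $f_v$ over $[s,s+\delta]$ tends to $\mathbb P(D>v)$ for every $\delta>0$.

Since $s+g_v(s)$ is nondecreasing,

$$
\frac{e^{-\delta}}{\delta}\int_s^{s+\delta}f_v\le f_v(s)\le\frac{e^{\delta}}{\delta}\int_{s-\delta}^sf_v .
$$

Letting $s\to\infty$ and then $\delta\to0$ gives $g_v(s)\to g(v):=-\ln\mathbb P(D>v)$.

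Fix $t>0$, and suppose that $\Psi(s+t)-\Psi(s)$ has no limit in $[0,\infty]$. Take any continuity point $v$ strictly between its lower and upper limits. Then $g_v(s)\ge t$ and $g_v(s)\le t$ each occur for arbitrarily large $s$, so $g(v)=t$. The open intervals between the lower and upper limits are thus disjoint for different $t$. Hence only countably many $t$ are exceptional.

Choose $t_0>0$ none of whose positive rational multiples is exceptional. On these multiples the limit is additive in $t$, so it equals $t/\gamma$ for some $\gamma\in[0,\infty]$. Monotonicity extends this to all $t>0$. By Eq. (15), condition $(\mathrm C_\gamma)$ holds. Part (c) excludes $\gamma\ge1$, and (d) is proved. ∎

## V. Concluding remarks

We have shown that the divergence of the disorder-averaged occupation decides condensation for every model in the Ehrenfest class with positive weights and independent, identically distributed disorder. In the preferential urn model, the tail of $1/(1-h)$ then selects the form of the condensate. As this tail becomes lighter, a single-site condensate gives way to a fragmented one, then to a diffuse one, and finally to no condensate. By Eq. (7), the randomness of the fragments comes entirely from the disorder, so their sizes are not self-averaging.

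Theorems 1 and 2 need no moment assumption, but Theorem 3 leaves out the laws with $\mathbb E[Y/\ln(1+Y)]<\infty=\mathbb EY$. For those laws $Y_{(1)}$ can be of order $L$ or larger, and Lemma 2 no longer controls the thermal fluctuations. The condition in Theorem 3(c) is only claimed to be sufficient for a diffuse condensate. The time needed to reach the fragmented steady state also remains to be determined.
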